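# The self-dual polar factorization: a counterexample, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghoussoub and Moameni assert that every bounded non-degenerate vector field can be written as $u(x)=\nabla_1H(Sx,x)$, with $H$ antisymmetric and convex-concave and $S$ a measure-preserving involution. We show that this is false in every dimension. On the line, a counterexample is $u(x)=\max(x,-5x)$ on $(-1,2)$.

We then give a short, self-contained proof of a corrected theorem. The other two assertions of the original theorem hold at full strength. For every bounded field, the factorization holds up to an arbitrarily small uniform error. It holds exactly if the involution is replaced by a symmetric coupling and the gradient by a subgradient. Neither replacement can be avoided.

## 1. Results

### The statement in question

A *Hamiltonian* is a function $H:\mathbb R^N\times\mathbb R^N\to\mathbb R$ that is convex in its first variable and satisfies $H(x,y)=-H(y,x)$. It is then concave in its second variable, and continuous [11, Theorem 35.1]. A field is *non-degenerate* if preimages of null sets are null.

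Let $\Omega\subset\mathbb R^N$ be bounded and open with $|\partial\Omega|=0$, and let $u\in L^\infty(\Omega,\mathbb R^N)$. Theorem 1.1 of Ghoussoub and Moameni [6], an analogue of Brenier's polar factorization [1], makes three assertions.

- **(GM1)** If $u$ is non-degenerate, there are a measure-preserving involution $S$ and a globally Lipschitz Hamiltonian $H$ with
$$u(x)=\nabla_1H(Sx,x)\quad\text{a.e.}\tag{1}$$
- **(GM2)** Suppose that $u$ is differentiable a.e. and that $x\mapsto u(x)\cdot(y_1-y_2)+(u(y_1)-u(y_2))\cdot x$ has no critical point unless $y_1=y_2$. Then there is exactly one measure-preserving involution satisfying (1) for some Hamiltonian.
- **(GM3)** If $u$ is strictly monotone, then $S$ must be the identity.

**This theorem cannot be proved as stated, because (GM1) is false.**

**Theorem 1.** *Let $N\ge1$, $\Omega=(-1,2)\times(0,1)^{N-1}$ and*
$$u(x)=\big(\max(x_1,-5x_1),\,x_2,\dots,x_N\big).$$
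*This field is Lipschitz and non-degenerate. There is no measure-preserving involution $S$ and Hamiltonian $H$ with $u(x)\in\partial_1H(Sx,x)$ a.e.*

### The corrected theorem

From now on, $\Omega$ is any bounded Borel set of positive measure, $\mu$ is normalized Lebesgue measure on $\Omega$, and $u:\Omega\to\mathbb R^N$ is Borel with $|u|\le R$. Since null sets may be discarded, this covers the setting above with $R=\|u\|_\infty$.

An *involution* will mean a $\mu$-preserving Borel map $S$ with $S^2=I$ a.e., taken up to null sets. Redefining $S$ as the identity outside the invariant set $\{x:S^2x=x\}$ makes $S^2=I$ hold everywhere.

A *plan* is a probability measure on $\Omega\times\Omega$ that has marginals $\mu$ and is invariant under $(x,y)\mapsto(y,x)$. Each involution gives a plan $\pi_S=(I,S)_\#\mu$. A Hamiltonian $H$ and a plan $\pi$ *represent* $u$ if
$$u(x)\in\partial_1H(y,x)\quad\text{for $\pi$-a.e. }(x,y).$$

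Call $u$ *countably Lipschitz* if almost all of $\Omega$ is covered by countably many Borel sets on each of which $u$ is Lipschitz. Every bounded field that is differentiable a.e. has this property: use the relatively closed sets
$$\{x\in\Omega:\ |u(z)-u(x)|\le k|z-x|\text{ for all }z\in\Omega\},\qquad k\in\mathbb N.$$

**Theorem 2.** *Let $u$ be any bounded Borel field, degenerate or not.*

**(a)** *Some pair $(H,\pi)$ represents $u$.*

**(b)** *If $u$ is countably Lipschitz, the pair can be chosen so that $u(x)=\nabla_1H(y,x)$ for $\pi$-a.e. $(x,y)$.*

**(c)** *Suppose that $u$ is differentiable a.e. and that $y\mapsto u(y)+Du(x)^{T}y$ is injective on $\Omega$ for a.e. $x$. Then (1) holds for some involution $S$ and Hamiltonian $H$. Moreover, every pair representing $u$ has plan $\pi_S$.*

**(d)** *If $u$ is monotone, then (1) holds with $S=I$ for some Hamiltonian. If $u$ is strictly monotone, every pair representing $u$ has plan $\pi_I$.*

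**(e)** *For every $\varepsilon>0$ there are an involution $S$ and a Hamiltonian $H$ such that, for a.e. $x$, the gradient $\nabla_1H(Sx,x)$ exists and*
$$|u(x)-\nabla_1H(Sx,x)|\le\varepsilon .$$
*If $u$ takes finitely many values, one can take $\varepsilon=0$.*

*In each existence statement, $H$ can be taken $R$-Lipschitz in each variable on all of $\mathbb R^N\times\mathbb R^N$.*

The function in (GM2) has gradient $Du(x)^T(y_1-y_2)+u(y_1)-u(y_2)$. Thus (c) contains (GM2), including its existence claim, and (d) contains (GM3).

Theorem 1 shows that plans are needed in (a) and (b). Subgradients are needed in (a) as well.

**Theorem 3.** *There is a bounded non-degenerate field on $(0,1)^4$ for which no Hamiltonian $H$ and plan $\pi$ satisfy $u(x)=\nabla_1H(y,x)$ $\pi$-a.e.*

### Previous work and what is new

The representation of monotone operators by Hamiltonians is due to Krauss [10]; see also [3, 5].

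The argument in [6] follows Gangbo's variational method [4]. It regularizes Hamiltonians through iterated restricted Legendre transforms and selects $S$ by Yosida approximation. It then appeals to a differentiability theorem for saddle functions.

Ghoussoub and Maurey [5] and Ghoussoub and Moameni [7, 8] developed the connection with symmetric Kantorovich problems. This includes their duality theory and their lifting to the graph of $u$. The idea of working with plans, as in (a), is theirs. Colombo and Di Marino [2] showed that plans and involutions give the same optimal value for continuous costs.

Symmetric costs without an optimal involution were known; see the introduction of [7]. For the cost $u(x)\cdot y$, however, existence is asserted in [5, 6, 7]. I know of no earlier counterexample. All references to these papers are to their arXiv versions.

The contributions here are Theorems 1 and 3, the uniform approximation (e), and the short proof of Theorem 2. The simplifications are these:

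- One explicit formula (Lemma 6) replaces the regularization theory of [6, §2.2]. It gives the optimal Lipschitz constant $\|u\|_\infty$ in each variable.
- An elementary observation (Lemma 7) replaces the appendix of [6].
- No self-dual Lagrangians or Yosida approximations are needed, and no theorem of optimal transport is assumed.

## 2. The counterexample

For a bounded Borel function $\varphi$ on $\Omega$, define the symmetric function
$$G(x,y)=\varphi(x)+\varphi(y)-u(x)\cdot y-u(y)\cdot x .$$
Every plan $\sigma$ satisfies
$$\int G\,d\sigma=2\int\varphi\,d\mu-2\int u(x)\cdot y\,d\sigma.\tag{2}$$
Call $\varphi$ a *potential* if $G\ge0$ on $\Omega\times\Omega$ and some plan is concentrated on $\{G=0\}$.

**Lemma 4.** *If $\varphi$ is a potential and $(H,\pi)$ represents $u$, then $G=0$ $\pi$-a.e.*

*Proof.* Consider the bounded Borel function
$$\ell_H(x)=\sup_{z\in\Omega}\{u(x)\cdot z-H(z,x)\}.$$
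By antisymmetry, $H$ has integral zero against every plan $\sigma$. Hence
$$\int u(x)\cdot y\,d\sigma=\int\big(u(x)\cdot y-H(y,x)\big)\,d\sigma\le\int\ell_H\,d\mu.\tag{3}$$
If $u(x)\in\partial_1H(y,x)$, the supremum defining $\ell_H(x)$ is attained at $z=y$. So (3) is an equality for $\sigma=\pi$. By (2), $\pi$ minimizes $\int G\,d\sigma$ among plans. The minimum is $0$, and $G\ge0$. ∎

**Proof of Theorem 1.** The field is Lipschitz. It is non-degenerate because it agrees with an invertible linear map on each side of $\{x_1=0\}$.

First let $N=1$. Put $\varphi(x)=4x^2$ for $x<0$ and $\varphi(x)=x^2$ for $x\ge0$. Then
$$G(x,y)=\begin{cases}(x-y)^2,&x,y\ge0,\\ (2x+y)^2,&x<0\le y,\\ 4x^2+10xy+4y^2,&x,y<0.\end{cases}$$
Thus $G\ge0$. For $x<0$, it vanishes only at $y=-2x$.

Define a symmetric measure $\sigma$ by
$$3\int f\,d\sigma=\int_{-1}^0f(t,-2t)\,dt+\int_{-1}^0f(-2t,t)\,dt+\frac12\int_0^2f(t,t)\,dt .$$
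The first term has first marginal equal to Lebesgue measure on $(-1,0)$. Each of the other two has first marginal equal to half of Lebesgue measure on $(0,2)$. So $\sigma$ is a plan. It is concentrated on $\{G=0\}$, and therefore $\varphi$ is a potential.

Suppose that $(H,\pi_S)$ represents $u$. By Lemma 4, $Sx=-2x$ for a.e. $x\in(-1,0)$. Since $S^2=I$ a.e., it follows that $Sy=-y/2$ for a.e. $y\in(0,2)$. The preimage of $(-1,0)$ under $S$ then has length at least $2$. This contradicts preservation of measure.

For $N>1$, write $x=(x_1,x')$. Add $|x'|^2$ to $\varphi$, which adds $|x'-y'|^2$ to $G$. Take the product of $\sigma$ with the diagonal plan in the remaining variables. Lemma 4 now forces $S(x_1,x')=(-2x_1,x')$ a.e. on $\{x_1<0\}$, with the same contradiction. ∎

Smoothness and injectivity do not rescue (GM1). The same proof works on $(-1,-\frac12)\cup(1,2)$, where $u$ is a diffeomorphism onto its image.

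## 3. Proof of Theorem 2

### Three lemmas

The first lemma is symmetric Kantorovich duality on the graph of $u$. As in [4], we prove it by perturbing a minimizer of the dual problem.

**Lemma 5.** *There is a potential of the form $\varphi(x)=\Phi(x,u(x))$ with $\Phi$ Lipschitz.*

*Proof.* Let $K\subset\mathbb R^{2N}$ be the closure of the graph of $u$, a compact set, and let $\nu=(I,u)_\#\mu$. For $a=(x,p)$ and $b=(y,q)$ in $K$, put $c(a,b)=p\cdot y+q\cdot x$. This function is $M$-Lipschitz in each variable, where $M=\max_{a\in K}|a|$.

Call $\Phi\in C(K)$ *admissible* if $\Phi(a)+\Phi(b)\ge c(a,b)$ on $K\times K$. In that case $\Phi(a)\ge c(a,a)/2$, and
$$a\mapsto\min_{a'\in K}\{\Phi(a')+M|a-a'|\}$$
is admissible, $M$-Lipschitz and at most $\Phi$. By Arzelà–Ascoli, some $M$-Lipschitz $\Phi$ therefore minimizes $\int\Phi\,d\nu$ among all admissible functions.

The contact set
$$\Gamma=\{(a,b):\Phi(a)+\Phi(b)=c(a,b)\}$$
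is compact and symmetric. It is nonempty, since otherwise we could lower $\Phi$ by a constant. The marginals of symmetric probability measures on $\Gamma$ form a convex, weak-$*$ compact set $\mathcal M$.

Suppose that $\nu\notin\mathcal M$. By Hahn–Banach, after adding a constant, there is $f\in C(K)$ with
$$\int f\,d\nu<0<\int f\,dm\qquad\text{for all }m\in\mathcal M.$$
Taking $m=(\delta_a+\delta_b)/2$ shows that $f(a)+f(b)>0$ on $\Gamma$. So $\Phi(a)+\Phi(b)-c(a,b)$ is bounded away from zero on the compact set $\{f(a)+f(b)\le0\}$. Hence $\Phi+tf$ is admissible for small $t>0$, which contradicts minimality.

Thus some symmetric probability measure on $\Gamma$ has marginals $\nu$. It is concentrated on pairs of points of the graph of $u$. Its projection to the variables $(x,y)$ is a plan concentrated on $\{G=0\}$. Admissibility gives $G\ge0$. ∎

The next lemma produces the Hamiltonian. Its last step, antisymmetrization, is the one used in [6].

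**Lemma 6.** *For every potential $\varphi$ there is a Hamiltonian $H$, $R$-Lipschitz in each variable, with*
$$H(y,x)\ge u(x)\cdot y-\varphi(x)\qquad(x\in\Omega,\ y\in\mathbb R^N).\tag{4}$$
*Whenever $G(x,y)=0$, equality holds in (4) and $u(x)\in\partial_1H(y,x)$.*

*Proof.* Let $C$ be the convex hull of the bounded set $\{(z,u(z),\varphi(z)):z\in\Omega\}$. Any $(z,p,s)$ and $(w,q,t)$ in $C$ satisfy $|p|,|q|\le R$ and
$$p\cdot w+q\cdot z\le s+t.\tag{5}$$
Indeed, for the generating points (5) says that $G\ge0$, and both sides are affine in each triple separately. Define
$$F(y,x)=\sup_{(z,p,s)\in C}\{p\cdot y-s-R|x-z|\},\qquad H(y,x)=\frac{F(y,x)-F(x,y)}2 .$$

The function $F$ is finite, $R$-Lipschitz in each variable, and convex in $y$. It is concave in $x$, because $C$ is convex and the expression in braces is jointly concave in $(x,z,p,s)$. So $H$ is a Hamiltonian, $R$-Lipschitz in each variable.

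By $|p|,|q|\le R$ and (5),
$$\big(p\cdot y-s-R|x-z|\big)+\big(q\cdot x-t-R|y-w|\big)\le p\cdot w+q\cdot z-s-t\le0 .$$
Taking suprema gives $F(y,x)+F(x,y)\le0$, that is, $H\ge F$. The choice $(z,p,s)=(x,u(x),\varphi(x))$ now gives (4).

If $G(x,y)=0$, then (4) and its counterpart with $x$ and $y$ exchanged add up to $0\ge0$. Both are therefore equalities. So the affine function on the right of (4) supports $H(\cdot,x)$ at $y$. ∎

**Lemma 7.** *Let $f:\mathbb R^N\to\mathbb R$ be convex and let $x$ be a density point of a measurable set $A$. Suppose that*
$$f(z)\le f(x)+p\cdot(z-x)+o(|z-x|)\quad\text{as }z\to x\text{ in }A.$$
*Then $f$ is differentiable at $x$, with $\nabla f(x)=p$.*

*Proof.* If $q\in\partial f(x)$, then $(q-p)\cdot(z-x)\le o(|z-x|)$ along $A$. The set $A$ meets every open cone with vertex $x$ arbitrarily close to $x$, so $q=p$. A finite convex function with a unique subgradient at a point is differentiable there. ∎

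### The five assertions

Take $\varphi$ from Lemma 5, a plan $\pi$ concentrated on $\{G=0\}$, and $H$ from Lemma 6.

**(a)** By Lemma 6, $(H,\pi)$ represents $u$.

**(b)** Cover almost all of $\Omega$ by disjoint Borel sets $A_k$ on which $u$ is Lipschitz. Then $\varphi=\Phi(\cdot,u)$ is also Lipschitz on each $A_k$. Extend both restrictions to Lipschitz maps on $\mathbb R^N$.

By the theorems of Lebesgue and Rademacher, a.e. $x\in A_k$ is a density point of $A_k$ at which both extensions are differentiable. Denote their derivatives by $Du(x)$ and $\nabla\varphi(x)$. At such a point, $Du(x)$ agrees with the ordinary derivative of $u$ if the latter exists.

Fix such an $x$ and any $y$ with $G(x,y)=0$. By (4) and antisymmetry,
$$H(z,y)\le\varphi(z)-u(z)\cdot y\qquad(z\in\Omega),$$
with equality at $z=x$. By Lemma 7, $H(\cdot,y)$ is differentiable at $x$, with gradient $\nabla\varphi(x)-Du(x)^Ty$. Lemma 6 also gives $u(y)\in\partial_1H(x,y)$. Hence, for a.e. $x$ and every $y$ with $G(x,y)=0$,
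$$\nabla_1H(x,y)=u(y)=\nabla\varphi(x)-Du(x)^Ty.\tag{6}$$
Since plans are symmetric, $u(x)=\nabla_1H(y,x)$ holds a.e. for every plan concentrated on $\{G=0\}$. In particular it holds for $\pi$.

**(c)** By (6) and injectivity, for a.e. $x$ there is at most one $y$ with $G(x,y)=0$. So the conditional law of $y$ given $x$ under $\pi$ is a Dirac mass $\delta_{Sx}$, with $S$ Borel.

The second marginal of $\pi$ is $\mu$, so $S$ preserves $\mu$. We have $y=Sx$ $\pi$-a.e., and by symmetry also $x=Sy$ $\pi$-a.e. Thus $S^2=I$ a.e., and (b) gives (1).

By Lemma 4, the plan of any representing pair is concentrated on $\{G=0\}$. It therefore equals $\pi_S$.

**(d)** For this part only, use $\varphi(x)=u(x)\cdot x$. Then
$$G(x,y)=(u(x)-u(y))\cdot(x-y)$$
is nonnegative and vanishes on the diagonal, so $\varphi$ is a potential. Lemma 6 gives a Hamiltonian with $H(x,x)=0$ and $H(z,x)\le u(z)\cdot(z-x)$ for $z\in\Omega$.

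By Lusin's theorem, a.e. $x$ is a density point of a compact subset of $\Omega$ on which $u$ is continuous. At such a point, Lemma 7 gives $\nabla_1H(x,x)=u(x)$.

If $u$ is strictly monotone, $G$ vanishes only on the diagonal. Lemma 4 then shows that every representing pair has plan $\pi_I$.

**(e)** First suppose that $u$ takes the distinct values $p_1,\dots,p_m$ on sets $A_1,\dots,A_m$. Then $Du=0$ in (6), so $u(y)=\nabla\varphi(x)$ $\pi$-a.e. The sets
$$A_{ij}=\{x\in A_i:\nabla\varphi(x)=p_j\}$$
therefore partition almost all of $\Omega$, and
$$\mu(A_{ij})=\pi(A_i\times A_j)=\mu(A_{ji}).$$

Two Borel sets of equal finite Lebesgue measure admit a measure-preserving Borel isomorphism, up to null sets [9, Theorem 17.41]. For $i<j$, let $S$ be such a map from $A_{ij}$ to $A_{ji}$, and let it be the inverse map on $A_{ji}$. Put $S=I$ on each $A_{ii}$.

This involution satisfies $u(Sx)=\nabla\varphi(x)$ a.e., so
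$$\int u(y)\cdot x\,d\pi_S=\int\nabla\varphi(x)\cdot x\,d\mu=\int u(y)\cdot x\,d\pi .$$
By symmetry and (2), $\int G\,d\pi_S=\int G\,d\pi=0$. Thus $\pi_S$ is concentrated on $\{G=0\}$, and the proof of (b) gives (1).

For general $u$, apply this to a finitely valued Borel field $v$ with $|v-u|\le\varepsilon$ and $|v|\le R$. ∎

## 4. Proof of Theorem 3

This section only establishes sharpness; Theorem 2 does not depend on it. We use an involution whose first coordinate is flat on a set of positive measure, in the spirit of Whitney's example [12].

**The involution.** Write points of $(0,1)^4$ as $x=(s,w)$ with $w\in(0,1)^3$. Split the binary digits of $s$ into three sequences according to their position modulo $3$. Together with the digits of $w_1,w_2,w_3$, this gives six sequences. We work on the set $X$, of full measure, where none of them is eventually constant.

Let $T:X\to X$ exchange the $i$-th sequence of $s$ with the digit sequence of $w_i$, for $i=1,2,3$. Then $T^2=I$. The map $T$ preserves measure because it permutes independent fair bits. It is continuous on $X$ because each digit is locally constant there. The coordinate $(Tx)_1$ is obtained by interleaving the digits of $w_1,w_2,w_3$.

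**The flat set.** Put
$$D=\{t\in(0,1):\ \operatorname{dist}(t,2^{-n}\mathbb Z)\ge 2^{-3n/2}/8\ \text{ for all }n\ge1\}.$$
Its complement in $(0,1)$ has measure at most $\frac14\sum_{n\ge1}2^{-n/2}<1$. Choose a compact set $E\subset X\cap((0,1)\times D^3)$ of positive measure. It is nowhere dense in the cube, because points of $X$ have no dyadic rational coordinate.

We claim that
$$|(Tx)_1-(Tx')_1|\le2^9|x-x'|^2\qquad(x\in E,\ x'\in X).\tag{7}$$
Write $x=(s,w)$ and $x'=(s',w')$. If $w=w'$, the left side is zero. Otherwise, let $n$ be the first position at which a digit of some $w_i$ differs from that of $w_i'$. A point of $2^{-n}\mathbb Z$ separates these two numbers, so $|x-x'|^2\ge2^{-3n-6}$. The first $3(n-1)$ digits of $(Tx)_1$ and $(Tx')_1$ agree, so the left side is at most $2^{-3n+3}$. This proves (7).

**The field.** Let $\delta=2^{-11}$ and define
$$u(x)=Tx+\delta\mathbf 1_E(x)e_1,\qquad \varphi(x)=\tfrac12|x|^2+\tfrac12|Tx|^2+\delta\mathbf 1_E(x)(Tx)_1 .$$
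The field is non-degenerate, since $u^{-1}(Z)\subset T^{-1}(Z)\cup T^{-1}(Z-\delta e_1)$ for every set $Z$.

Expanding gives $G(x,y)=g(x,y)+g(y,x)$, where
$$g(x,y)=\tfrac12|x-Ty|^2+\delta\mathbf 1_E(x)\big((Tx)_1-y_1\big)\ge\tfrac14|x-Ty|^2 .$$
The inequality follows from (7) with $x'=Ty$. So $G\ge0$, with equality exactly when $y=Tx$. Thus $\varphi$ is a potential, and by Lemma 4 every representing pair has plan $\pi_T$.

Let $H$ be the Hamiltonian of such a pair. Then $u(x)\in\partial_1H(Tx,x)$ on a set $X'\subset X$ of full measure. Fix $x\in E\cap X'$. Since $E$ is closed and nowhere dense, there are points $x_n\in X'\setminus E$ tending to $x$. They satisfy $Tx_n\in\partial_1H(Tx_n,x_n)$.

By continuity of $T$ and $H$, the subgradient inequality passes to the limit and gives $Tx\in\partial_1H(Tx,x)$. But $u(x)=Tx+\delta e_1$ belongs to the same subdifferential. Hence $\nabla_1H(Tx,x)$ fails to exist for a.e. $x\in E$. ∎

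## 5. Consequences for the original paper

**The variational statement.** Theorem 2.1 of [6] concerns
$$P_\infty=\inf_H\int\ell_H\,d\mu,\qquad D_\infty=\sup_S\int u(x)\cdot Sx\,d\mu .$$
Here $H$ ranges over continuous antisymmetric functions on $\bar\Omega\times\bar\Omega$, and $S$ over involutions.

Its first two assertions are that $P_\infty=D_\infty$ and that a Lipschitz Hamiltonian attains $P_\infty$. Both are true. For a potential $\varphi$, (2) and (3) give
$$D_\infty\le\int\varphi\,d\mu\le P_\infty .$$
The Hamiltonian of Lemma 6 has $\ell_H\le\varphi$, so it attains $P_\infty$. The proof of (e) gives $P_\infty=D_\infty$ for finitely valued fields. Both quantities are Lipschitz functions of $u$ in the uniform norm, so the equality holds for all $u$.

Its last two assertions require $D_\infty$ to be attained, and they are false. By (2), a maximizing involution would satisfy $G(x,Sx)=0$ a.e., which the proof of Theorem 1 excludes. The same example refutes the two-marginal case of the attainment statement in [7].

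**Where the original argument fails.** In [6, §2.3], $H$ is an optimal Hamiltonian. The point $S(x)$ is selected by a minimal-norm rule from the convex hull of the set $Y(x)$ of maximizers of $y\mapsto u(x)\cdot y-H(y,x)$ on $\bar\Omega$.

Two limits are then exchanged by Dini's theorem. This presupposes that, for a continuous antisymmetric perturbation $K$, the derivative of $\ell_{H+rK}(x)$ at $r=0$ is obtained by evaluating $K$ at the selected point. In fact the right and left derivatives are
$$-\min_{y\in Y(x)}K(y,x)\qquad\text{and}\qquad-\max_{y\in Y(x)}K(y,x).$$
Non-degeneracy does not make them equal. In the one-dimensional example of Theorem 1, equality holds in (3) for the plan $\sigma$ and every optimal $H$. So $Y(x)$ contains both $x$ and $-x/2$ for a.e. $x\in(0,2)$.
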